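\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}

\title{Novikov--Morse Inequalities from Stable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Novikov--Morse inequalities of Fan and Jost, which bound the twisted homology of a compact polyhedron by the Conley indices of a flow with a $\pi$-Morse decomposition. A discrete valuation replaces the covering of rank $s$ by a cyclic one. There we sort the points according to the Morse set to which they converge. This gives a filtration by open invariant sets whose quotients are the Conley indices, and the inequalities follow from the universal coefficient theorem. We construct no mapping cone, no filtration by index pairs and no Lyapunov function. The same proof applies to flows carrying a cocycle. For these, in rank $s\ge2$, the basis of integral classes has to be chosen close to the cocycle, as we show by an example.
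\end{abstract}

\section{Introduction}

Consider a Morse function on a closed manifold $X$, with $c_j$ critical points of index $j$. If $b_j$ are the Betti numbers of $X$, the Morse inequalities say that
\[
\sum_j c_jz^j=\sum_j b_jz^j+(1+z)Q(z),
\]
where $Q$ has nonnegative integer coefficients. One way to see this goes back to Thom \cite{T}: sort the points of $X$ by the critical point to which their gradient line converges.

Novikov \cite{N} extended the inequalities from functions to closed 1-forms. Farber \cite{F1} showed that the lower bounds can be taken from flat bundles with an integral lattice, twisted by a suitable complex number $a$. He built a chain complex over a polynomial ring. Its value at $a$ computes the twisted homology, and its value at $0$ computes the relative homology of the manifold cut open along a level set.

In another direction, Conley \cite{C} replaced critical points by isolated invariant sets $A$ of a continuous flow, and the Morse index by a homotopy type $h(A)$. The inequalities for a Morse decomposition are due to Conley and Zehnder \cite{CZ}.

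Fan and Jost \cite{FJ} combined the two extensions. They considered flows on a compact polyhedron that may have cycles, but that have a Morse decomposition on a fundamental domain of a $\Z^s$-covering. Their main result, \cite[Theorem 4.5.1]{FJ}, is the relation
\begin{equation}\label{main}
\sum_{i=1}^n P\bigl(h(A_i);\Z_p\otimes\tilde E\bigr)
=P\bigl(X;a^\alpha\otimes E\bigr)+(1+z)Q_1(z)+(1+z)Q_2(z)
\end{equation}
between Poincar\'e polynomials. We state it in full as Theorem \ref{FJmain}. Their proof gives the fundamental domain a cell structure with collars, identifies the chain complex with a mapping cone over a monoid ring, and computes two specializations of this cone. It compares them by Farber's inequalities for prime ideals. Finally it applies the index filtration of \cite{CZ}, in a strengthened form in which all its members are CW complexes. The authors returned to the case $s\ge2$ in \cite{FJ2}, where the deformation complex has to be handled at the corners of the fundamental domain.

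We follow Thom instead. On a cyclic covering, number the lifts of the Morse sets as $B_m$, $m\in\Z$, and put
\[
U_m=\{x\mid \text{the orbit of $x$ does not converge to any $B_j$ with $j<m$}\}.
\]
These sets are open and invariant, the deck transformation $\tau$ maps $U_1$ onto $U_{n+1}$, and $H_*(U_m,U_{m+1})$ is the homology of the Conley index of $B_m$. Now let $\tau$ act on the singular chains of $U_1$ as the uniformizer $\varpi$ of a discrete valuation ring. Inverting $\varpi$ gives the twisted chains of $X$. Reducing modulo $\varpi$ gives the chains of $(U_1,U_{n+1})$. The universal coefficient theorem then yields \eqref{main}. The valuation also selects the cyclic covering, so corners never occur and all ranks are treated at once.

Besides textbook homology theory, the proof of \eqref{main} quotes two facts: the existence of small regular index pairs, and the existence of a discrete valuation ring dominating a Noetherian local domain. We use no result of \cite{FJ}, nor the inequalities of \cite{CZ}, which are the case $s=0$.

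Several ingredients have a history. The comparison of two specializations of one complex is Farber's idea \cite{F1}. Lemma \ref{segments} adapts the exit point argument familiar from Conley's theory \cite{C}. Open positively invariant sets serve as filtrations in Morse homology in \cite{AM,W}. Robbin and Salamon \cite{RS} and Sanjurjo \cite{S} computed Conley indices, and the latter also Morse equations, from unstable sets. The description of the index by deleting the local stable set from a block is classical \cite{R}. Valuations were used to relate rank one local systems to Novikov homology by Papadima and Suciu \cite{PS}. Conley theory on coverings is also studied in \cite{LSV}. Our contribution is to use the periodic filtration $U_m$, together with a valuation, in place of the constructions of \cite{FJ}.

Fan and Jost also state \eqref{main} for flows carrying a cocycle \cite[Theorem 4.5.4]{FJ}. We prove this in Section \ref{appl}. In rank one the statement is unchanged. In higher rank it requires a suitable choice of basis, and Example \ref{counter} shows that it is false for an arbitrary one. Sections \ref{cocycle} and \ref{appl} are not needed for Theorem \ref{FJmain}.

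\medskip\noindent
{\bf Structure of this paper}

\smallskip\noindent
1 Introduction\\
2 Flows on a cyclic covering\\
\hspace*{1.5em}2.1 Coverings and Morse decompositions\\
\hspace*{1.5em}2.2 The filtration by stable sets\\
3 Flows carrying a cocycle\\
\hspace*{1.5em}3.1 $\pi$-Morse decompositions\\
\hspace*{1.5em}3.2 Generalized $\alpha$-flows\\
4 Novikov--Morse inequalities\\
\hspace*{1.5em}4.1 Homology of the filtration\\
\hspace*{1.5em}4.2 Inequalities over a discrete valuation ring\\
\hspace*{1.5em}4.3 The theorem of Fan and Jost\\
\hspace*{1.5em}4.4 Application to generalized $\alpha$-flows

\section{Flows on a cyclic covering}

\subsection{Coverings and Morse decompositions}

Throughout, $X$ is a compact polyhedron with a continuous flow $x\cdot t$. A compact set is an \emph{isolating neighborhood} of $A$ if $A$ is its largest invariant subset and lies in its interior. In that case $A$ is an \emph{isolated invariant set}, and any half orbit that stays in the neighborhood converges to $A$.

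Let $\alpha_1,\dots,\alpha_s\in H^1(X;\Z)$ be represented by maps $\theta_j:X\to\R/\Z$. They define a covering, not necessarily connected,
\[
\hat X=\{(x,r)\in X\times\R^s\mid r_j\equiv\theta_j(x)\text{ for all }j\}.
\]
Put $f_j(x,r)=r_j$ and $\tau^g(x,r)=(x,r+g)$ for $g\in\Z^s$, and write $\tau_j$ for the standard generators. The flow lifts to $\hat X$ and commutes with the $\tau^g$.

A \emph{lift} of a compact set $A\subset X$ is a compact set that projects bijectively onto $A$. A neighborhood of the lift then projects homeomorphically onto a neighborhood of $A$. Hence a lift of an isolated invariant set is isolated and invariant, with the same local flow.

For a single class $\xi\in H^1(X;\Z)$ we write $\bar X,f,\tau$ for these objects. The function $f$ is proper and $f(\tau x)=f(x)+1$.

\begin{definition}
Let $A_1,\dots,A_n$ be disjoint isolated invariant sets with lifts $B_1,\dots,B_n\subset\bar X$. We allow empty sets, so that we may assume $n\ge1$. Put $B_{i+kn}=\tau^kB_i$ for $k\in\Z$. Let $\ell(x)=m$ if $x\cdot t\to B_m$ as $t\to\infty$, and let $\ell(x)=\infty$ if there is no such $m$. The $A_i$ form a \emph{$\xi$-Morse decomposition} if, for some numbering and some choice of lifts,
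\begin{itemize}
\item[(M1)] $\ell(x)<\infty$ whenever $f$ is bounded above on $x\cdot[0,\infty)$;
\item[(M2)] $\ell(x)>m$ whenever $x\notin B_m$ and $x\cdot t\to B_m$ as $t\to-\infty$.
\end{itemize}
\end{definition}

\subsection{The filtration by stable sets}

Fix a $\xi$-Morse decomposition and put
\[
U_m=\{x\in\bar X\mid\ell(x)\ge m\},\qquad W_m=U_m\setminus U_{m+1}.
\]
These sets are invariant, $W_m$ is the stable set of $B_m$, and $\tau U_m=U_{m+n}$. All the dynamics that we need comes from the next lemma.

\begin{lemma}\label{segments}
Let $x_k\to x$ and $T_k\ge0$, and let $f$ be bounded above on the union of the segments $x_k\cdot[0,T_k]$. Then a subsequence of $x_k\cdot T_k$ converges to a point $y$ with $\ell(y)\ge\ell(x)$. If $T_k\to\infty$ and $\ell(y)=\ell(x)$, then $y\in B_{\ell(x)}$.
\end{lemma}

\begin{proof}
If $T_k$ has a bounded subsequence, we get a limit $y$ on the orbit of $x$. So let $T_k\to\infty$. The closed set
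\[
Z=\bigcap_j\cl\Bigl(\bigcup_{k\ge j}x_k\cdot[0,T_k]\Bigr)
\]
contains $x\cdot[0,\infty)$, and $f$ is bounded above on it. By (M1), $Z$ meets $B_{\ell(x)}$. Let $m\ge\ell(x)$ be the largest index for which $Z$ meets $B_m$, and let $N$ be an isolating neighborhood of $B_m$.

We pass to subsequences freely. Choose $t_k\in[0,T_k]$ such that $x_k\cdot t_k$ converges to a point of $B_m$. Let $t_k'\le T_k$ be maximal with $x_k\cdot[t_k,t'_k]\subset N$, and let $x_k\cdot t_k'\to y'$. Either $t_k'-t_k$ is bounded and $y'\in B_m$, or $t_k'-t_k\to\infty$. In both cases the backward orbit of $y'$ lies in $N$, so it converges to $B_m$.

Suppose that $T_k-t_k'\to\infty$. Then $y'\in\partial N$ and $y'\cdot[0,\infty)\subset Z$. By (M1) and (M2) we have $m<\ell(y')<\infty$, and $Z$ meets $B_{\ell(y')}$. This contradicts the choice of $m$. So we may assume that $T_k-t'_k$ converges, and then $x_k\cdot T_k$ tends to a point $y$ on the orbit of $y'$. By (M2), either $y\in B_m$ or $\ell(y)>m$. Both assertions follow.
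\end{proof}

\begin{proposition}\label{stable}
\hfill
\begin{itemize}
\item[(a)] There is a constant $C$ with $f(x\cdot t)\ge f(x)-C$ for all $x$ and all $t\ge0$.
\item[(b)] $U_m$ is open and contains $\{f\ge c\}$ for some $c$.
\item[(c)] If $J\subset U_m$ is compact, then $\cl(J\cdot[0,\infty))\subset U_m$.
\item[(d)] If $G\supset B_m$ is open, then $O=\{x\in W_m\mid x\cdot[0,\infty)\subset G\}$ is open in $W_m$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Otherwise there are segments $x_k\cdot[0,T_k]$ along which $f$ drops by more than $k$. Shorten each so that it starts at a maximum of $f$, and translate it so that $f(x_k)\in[0,1]$. We may assume that $x_k$ converges. By the lemma a subsequence of the end points converges, although $f$ tends to $-\infty$ on them.

From now on, by (a), an upper bound for $f$ at the end of a segment gives one on the whole segment.

(b) The second assertion follows from (a). Let $x_k\to x$ with $\ell(x_k)<m$. By (a) the numbers $\ell(x_k)$ are bounded below, so we may assume that they all equal $j$. Choose $T_k$ such that $x_k\cdot T_k$ approaches $B_j$. The lemma gives $\ell(x)\le j<m$.

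(c) Let $x_k\cdot T_k\to y$ with $x_k\in J$ and $T_k\ge0$. We may assume $x_k\to x\in J$. The lemma gives $\ell(y)\ge\ell(x)\ge m$.

(d) Otherwise there are $x_k\in W_m$ and $T_k\ge0$ with $x_k\to x\in O$ and $x_k\cdot T_k\notin G$. Necessarily $T_k\to\infty$. By (a), $f$ is bounded above on $W_m$. The lemma gives a limit $y\notin G$ with $\ell(y)\ge m$, and $\ell(y)\le m$ by (b). Hence $y\in B_m\subset G$, a contradiction.
\end{proof}

\section{Flows carrying a cocycle}

We check that the flows considered in \cite{FJ} have $\xi$-Morse decompositions. For $w\in\Z^s$ put $\xi_w=\sum w_j\alpha_j$, represented by $\sum w_j\theta_j$. Its covering $\bar X$ receives the map
\[
\psi:\hat X\to\bar X,\qquad \psi(x,r)=(x,w\cdot r).
\]
This map commutes with the flow and satisfies $f\circ\psi=\sum w_jf_j$ and $\psi\tau^g=\tau^{w\cdot g}\psi$. Every orbit in $\bar X$ is, up to a power of $\tau$, the image of an orbit in $\hat X$.

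\subsection{$\pi$-Morse decompositions}

Let $\pi=\Z^s$ be the deck group. Let $\hat X_0=\{0\le f_j\le1\text{ for all }j\}$, and let $N^+$ be the set of points of $\hat X_0$ at which some $f_j$ equals $1$.

\begin{definition}\label{pimorse}
A \emph{$\pi$-Morse decomposition} of rank $s$ consists of disjoint compact invariant sets $\hat A_1,\dots,\hat A_n$ in $\{0<f_j<1\text{ for all }j\}$ such that
\begin{itemize}
\item[(1)] the forward orbit of each point of $\hat X_0$ converges to some $\hat A_i$ or meets $N^+$;
\item[(2)] if an orbit runs from $\hat A_i$ to $\hat A_j$ and is not contained in $\hat A_i$, then $i<j$.
\end{itemize}
The projections $A_i\subset X$ are its \emph{Morse sets}.
\end{definition}

This is the part of \cite[Definition 3.5.1]{FJ} that we need. That definition also imposes a condition on backward orbits, and takes the $\hat A_i$ to be the components of the nonwandering set in $\hat X_0$. They avoid the walls of $\hat X_0$, since they are disjoint from $N^+$ and the nonwandering set is $\pi$-invariant. The $A_i$ are called $\pi$-stable nonwandering sets there.

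\begin{proposition}\label{pitoxi}
If the Morse sets of a $\pi$-Morse decomposition are isolated, they form a $\xi_w$-Morse decomposition for all positive integers $w_1,\dots,w_s$.
\end{proposition}

\begin{proof}
Put $B_i=\psi(\hat A_i)$. Each point of $N^+$ lies in some $\tau_j\hat X_0$. Apply (1) repeatedly to an orbit starting in $\hat X_0$. If the process does not stop, $f\circ\psi$ is unbounded above on the forward orbit. If it stops, the orbit converges to some $\tau^g\hat A_j$ with all coordinates of $g$ nonnegative. This proves (M1).

An orbit that comes from $\hat A_i$ passes through $\hat X_0$. So its image has either $\ell=\infty$ or $\ell=j+n(w\cdot g)$, with $j$ and $g$ as above. The latter number exceeds $i$ if $g\ne0$. If $g=0$, it exceeds $i$ by (2), unless the orbit lies in $\hat A_i$. This proves (M2).
\end{proof}

\subsection{Generalized $\alpha$-flows}\label{cocycle}

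Let $\alpha$ be a bounded Alexander--Spanier cocycle of rank $s\ge1$. Write its class as $\sum\lambda_j\alpha_j$, where the $\alpha_j$ are linearly independent and the $\lambda_j$ are positive and rationally independent. The integral of $\alpha$ along a path is the increment, along a lift of the path, of
\[
F_\lambda=\sum\lambda_jf_j+\beta,
\]
where $\beta$ is a bounded function on $X$. Given neighborhoods $G_i$ of the sets $A_i$, an \emph{excursion} is the closure of a maximal time interval of positive length during which an orbit avoids $\bigcup G_i$.

\begin{definition}
The flow is a \emph{generalized $\alpha$-flow} with respect to $A_1,\dots,A_n$ if there are neighborhoods $G_i$ with disjoint closures $V_i$, and numbers $\rho>0$, $T_0>0$ and $0\le\kappa<1$, such that
\begin{itemize}
\item[(F1)] $V_i$ is an isolating neighborhood of $A_i$ and has a lift $\hat V_i\subset\hat X$ on which the oscillation of $F_\lambda$ is at most $\kappa\rho$;
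\item[(F2)] $F_\lambda$ increases by at least $\rho$ along every finite excursion;
\item[(F3)] $F_\lambda$ increases by at least $\rho$ along every segment of duration $T_0$ of an infinite excursion.
\end{itemize}
\end{definition}

In \cite[Definition 3.4.2]{FJ} the $G_i$ are open balls around the $A_i$. The local Lyapunov functions required there, which we take to be defined on the closed balls, make $V_i$ isolating. Moreover $\alpha$ is the coboundary of a function $\beta_i$ on $V_i$. Since the $\lambda_j$ are rationally independent, the level sets of the locally constant function $F_\lambda-\beta_i$ over $V_i$ provide the lift.

\begin{proposition}\label{alphatoxi}
For a generalized $\alpha$-flow there is an open convex cone $\mathcal C\ni[\alpha]$ in the real span of the $\alpha_j$ such that the $A_i$ form a $\xi_w$-Morse decomposition whenever $\xi_w\in\mathcal C$.
\end{proposition}

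\begin{proof}
\emph{Step 1.} Suppose that (F1)--(F3) hold for $F_\mu=\sum\mu_jf_j+\beta$, where $\mu\in\R^s$. Define the \emph{height} of $\tau^g\hat V_i$, and of the lift of $A_i$ inside it, as the mean of the supremum and the infimum of $F_\mu$ on $\tau^g\hat V_i$. A finite excursion joins two of these neighborhoods and raises the height by at least $(1-\kappa)\rho$. In particular it joins different ones, so a compact piece of an orbit contains only finitely many excursions. Between consecutive excursions the orbit stays in one neighborhood.

If $F_\mu$ is bounded above on a forward orbit, this orbit therefore has only finitely many excursions, and by (F3) none is infinite. So it ends up in one $\tau^g\hat V_i$ and converges to a lift of $A_i$. An orbit that connects two lifts of the $A_i$, and is not contained in one of them, makes at least one excursion. So it raises the height.

If $\mu=cw$ with $c>0$ and $w\in\Z^s$, the heights descend to $\bar X$, where $\tau$ raises them by $c$. Choose the lifts $B_i$ with heights in $[0,c)$ and number them by nondecreasing height. Then (M1) and (M2) hold.

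\emph{Step 2.} It remains to show that (F1)--(F3) hold, with slightly changed $\rho$ and $\kappa$, for all $\mu$ in a small ball around $\lambda$. The cone over this ball then gives $\mathcal C$. Passing from $\lambda$ to $\mu$ changes increments on $\hat V_i$, and on segments of bounded duration, by $O(|\mu-\lambda|)$. So only long finite excursions need attention.

All excursions lie in the closed set $Y=X\setminus\bigcup\inte G_i$. By Step 1 for $\lambda$, every forward orbit leaves $Y$ or raises $\sum\lambda_jf_j$ by more than $2$. By compactness, one of the two happens within a uniform time $T$. In the second case $\sum\mu_jf_j$ is raised by more than $1$, if $\mu$ is close to $\lambda$. By iteration, $F_\mu$ increases by at least $d/T-C'$ along any segment of duration $d$ in $Y$, with $C'$ independent of $\mu$. This gives (F2) for $d\ge T(C'+\rho)$.
\end{proof}

\section{Novikov--Morse inequalities}

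We use singular homology. A local system on $X$ and its pullbacks are denoted by the same letter. For coefficients $M$ over a field, $P(\,\cdot\,;M)=\sum_jz^j\dim H_j(\,\cdot\,;M)$. In Sections \ref{homology} and \ref{dvr} a $\xi$-Morse decomposition is fixed.

\subsection{Homology of the filtration}\label{homology}

An \emph{index pair} for an isolated invariant set $A$ is a compact pair $(N,L)$ such that $N\setminus L$ is a neighborhood of $A$ whose closure isolates $A$, the set $L$ is positively invariant in $N$, and a forward orbit can leave $N$ only after meeting $L$. The pair is \emph{regular} if the time $e:N\to[0,\infty]$ of first arrival in $L$ is continuous. Every neighborhood of $A$ contains a regular index pair \cite[Sections 4 and 5]{Sa}. The homology of the Conley index is $H_*(h(A);M)=H_*(N,L;M)$ for a small regular pair.

\begin{lemma}\label{absorb}
Let $Y$ be a space with a semiflow. Let $Y'\subset Y$ be open and positively invariant, and suppose that it meets every forward orbit. Then $H_*(Y,Y';M)=0$.
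\end{lemma}

\begin{proof}
The open sets $\{x\mid x\cdot T\in Y'\}$ increase with $T$ and cover $Y$. So the semiflow, which preserves $Y'$, carries any relative cycle into $Y'$ in finite time.
\end{proof}

\begin{lemma}\label{index}
$H_*(U_m,U_{m+1};M)\cong H_*(h(A_m);M)$ for $1\le m\le n$.
\end{lemma}

\begin{proof}
Lift a small regular index pair for $A_m$ to a pair $(N,L)$ for $B_m$ with $N\subset U_m$. Give $N$ the stopped semiflow $x\cdot\min(t,e(x))$. The set $N^s=\{e=\infty\}$ is closed and contained in $W_m$, and $N\setminus N^s$ deformation retracts onto $L$ along the orbits.

Put $G=\inte(N\setminus L)$, and let $O\subset N^s$ be the set of Proposition \ref{stable}(d). It is open in $W_m$, hence in $N^s$. Therefore
\[
U'=O\cup U_{m+1}\subset U_m\qquad\text{and}\qquad N'=O\cup(N\setminus N^s)\subset N
\]
are open subsets. Both satisfy the hypotheses of Lemma \ref{absorb}. The open set $V=G\cap U'$ contains $O$ and lies in both $U'$ and $N'$, and
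\[
V\cap U_{m+1}=V\setminus O=V\cap(N\setminus N^s).
\]
By Lemma \ref{absorb} and excision,
\begin{align*}
H_*(U_m,U_{m+1})&\cong H_*(U',U_{m+1})\cong H_*(V,V\setminus O)\\
&\cong H_*(N',N\setminus N^s)\cong H_*(N,N\setminus N^s)\cong H_*(N,L).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{finite}
Let $R$ be a commutative Noetherian ring and $M$ a local system of finitely generated $R$-modules on $X$. Then the total homology $H_*(U_m;M)$ is a finitely generated $R[\tau]$-module.
\end{lemma}

\begin{proof}
Choose $c$ with $\{f\ge c\}\subset U_m$. Let $J\subset U_m$ be a compact neighborhood of $B_m\cup\dots\cup B_{m+n-1}\cup f^{-1}[c,c+1]$. By (M1), Lemma \ref{absorb} applies to
\[
Y'=\bigcup_{k\ge0}\tau^k\bigl(\inte J\cdot[0,\infty)\bigr)\subset U_m .
\]
By Proposition \ref{stable}(a) and (c), the set $\cl(J\cdot[0,\infty))\cap\{f\le c+1\}$ is a compact subset of $U_m$. After subdividing $X$, it lies in a finite subcomplex $\Delta\subset U_m$ of the lifted triangulation. The subcomplex $\Delta^+=\bigcup_{k\ge0}\tau^k\Delta$ contains $\{f\ge c\}$, and so $Y'\subset\Delta^+\subset U_m$. Hence $H_*(\Delta^+;M)\to H_*(U_m;M)$ is onto. The simplicial chain complex of $\Delta^+$ is finitely generated over the Noetherian ring $R[\tau]$, and the claim follows.
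\end{proof}

\subsection{Inequalities over a discrete valuation ring}\label{dvr}

Let $b_1,\dots,b_s$ be units of a commutative ring. We write $b^\alpha$ for the rank one local system, trivial on $\hat X$, such that $C_*(X;b^\alpha\otimes M)$ is obtained from $C_*(\hat X;M)$ by setting $\tau_j=b_j$. This is the convention of \cite[Section 4.2]{FJ}. For a single class $\xi$ we write $b^\xi$.

\begin{theorem}\label{core}
Let $R$ be a discrete valuation ring with uniformizer $\varpi$, fraction field $K$ and residue field $\F$. Let $M$ be a local system of finitely generated free $R$-modules on $X$. If $A_1,\dots,A_n$ form a $\xi$-Morse decomposition, then
\[
\sum_{i=1}^nP\bigl(h(A_i);\F\otimes M\bigr)=P\bigl(X;\varpi^\xi\otimes K\otimes M\bigr)+(1+z)Q_1+(1+z)Q_2,
\]
where $Q_1$ and $Q_2$ are polynomials with nonnegative integer coefficients.
\end{theorem}

\begin{proof}
Consider the complexes
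\[
S=C_*(U_1;M),\qquad D=S/(\tau-\varpi)S.
\]
The open sets $\tau^{-k}U_1$ increase to $\bar X$, so $S[\tau^{-1}]=C_*(\bar X;M)$. Also $\tau U_1=U_{n+1}$. Hence
\begin{equation}\label{fibres}
K\otimes D=C_*(X;\varpi^\xi\otimes K\otimes M),\qquad
\F\otimes D=C_*(U_1,U_{n+1};\F\otimes M).
\end{equation}

The complex $D$ is torsion free. Indeed, let $\varpi c=(\tau-\varpi)b$ in $S$. Since $\tau$ is injective on $S/\varpi S=C_*(U_1;\F\otimes M)$, we have $b=\varpi b'$, and so $c=(\tau-\varpi)b'$.

Next, $\tau-\varpi$ is injective on $S$, because $C_*(\bar X;M)$ is free over $R[\tau^{\pm1}]$. The exact sequence $0\to S\to S\to D\to0$ and Lemma \ref{finite} show that $H_*(D)$ is finitely generated over $R[\tau]/(\tau-\varpi)=R$. So $H_j(D)$ is the sum of a free module of rank $d_j$ and of $q_j$ nonzero cyclic torsion modules. The universal coefficient theorem gives
\[
\dim H_j(K\otimes D)=d_j,\qquad \dim H_j(\F\otimes D)=d_j+q_j+q_{j-1}.
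\]
With $Q_1=\sum q_jz^j$, this reads, by \eqref{fibres},
\begin{equation}\label{one}
P(U_1,U_{n+1};\F\otimes M)=P(X;\varpi^\xi\otimes K\otimes M)+(1+z)Q_1 .
\end{equation}

For $1\le m\le m'\le n+1$, the module $H_*(U_m,U_{m'};\F\otimes M)$ is finitely generated over $\F[\tau]$ by Lemma \ref{finite}. It is killed by $\tau$, since $\tau U_m\subset U_{m'}$, so it has finite dimension. Summing over the exact sequences of the triples $(U_m,U_{m+1},U_{n+1})$ gives
\begin{equation}\label{two}
\sum_{m=1}^nP(U_m,U_{m+1};\F\otimes M)=P(U_1,U_{n+1};\F\otimes M)+(1+z)Q_2,
\end{equation}
where the coefficients of $Q_2$ are sums of ranks of connecting homomorphisms. Now combine \eqref{one}, \eqref{two} and Lemma \ref{index}.
\end{proof}

\subsection{The theorem of Fan and Jost}

For $a\in(\C^*)^s$ let $I_a\subset\Z[\tau_1,\dots,\tau_s]$ be the ideal of polynomials vanishing at $a$. For a prime $p$ put $I_p=(p,\tau_1,\dots,\tau_s)$ and $\Z_p=\Z/p\Z$. Call $a$ \emph{admissible} if no polynomial in $I_a$ has constant term $1$. This is the condition that \cite{FJ} expresses by saying that $a$ avoids the arithmetic variety of $1+\langle\tau_1,\dots,\tau_s\rangle$. The constant terms of $I_a$ then form a proper ideal of $\Z$, so $I_a\subset I_p$ for some prime $p$.

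\begin{theorem}[Fan--Jost]\label{FJmain}
Let a flow on a compact polyhedron $X$ have a $\pi$-Morse decomposition of rank $s$ whose Morse sets $A_1,\dots,A_n$ are isolated. Let $\tilde E$ be a local system of finitely generated free abelian groups, and $E=\C\otimes\tilde E$. Let $a\in(\C^*)^s$ be admissible. Then for every prime $p$ with $I_a\subset I_p$,
\[
\sum_{i=1}^n P\bigl(h(A_i);\Z_p\otimes\tilde E\bigr)
=P\bigl(X;a^\alpha\otimes E\bigr)+(1+z)Q_1+(1+z)Q_2,
\]
where $Q_1$ and $Q_2$ are polynomials with nonnegative integer coefficients.
\end{theorem}

\begin{proof}
A Noetherian local domain that is not a field is dominated by a discrete valuation ring of its fraction field \cite[7.1.7]{G}. Apply this to the localization of $\Z[a_1,\dots,a_s]$ at the maximal ideal $I_p/I_a$. We get a discrete valuation ring $R$, with fraction field $K\subset\C$, whose maximal ideal contains $p,a_1,\dots,a_s$. Write
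\[
a_j=u_j\varpi^{w_j},\qquad u_j\in R^*,\quad w_j\ge1.
\]
Put $\xi=\xi_w$ and $M=u^\alpha\otimes\tilde E$. By Proposition \ref{pitoxi} the $A_i$ form a $\xi$-Morse decomposition, so Theorem \ref{core} applies.

On its right side, $\varpi^\xi\otimes u^\alpha=a^\alpha$. On its left side, $u^\alpha$ is trivial near $A_i$, because $A_i$ lifts to $\hat X$. Thus $\F\otimes M=\F\otimes\tilde E$ near $A_i$. The field extensions $\Z_p\subset\F$ and $K\subset\C$ do not change dimensions.
\end{proof}

\subsection{Application to generalized $\alpha$-flows}\label{appl}

\begin{theorem}\label{alphathm}
Consider a generalized $\alpha$-flow with respect to $A_1,\dots,A_n$, where $[\alpha]=\sum\lambda_j\alpha_j$ with $\lambda_j>0$. If all $\alpha_j$ lie in the cone $\mathcal C$ of Proposition \ref{alphatoxi}, then the conclusion of Theorem \ref{FJmain} holds for every $\tilde E$ and every admissible $a$. The condition on the $\alpha_j$ is automatic for $s=1$. For $s\ge2$ it can always be achieved by a change of basis in the lattice that they span.
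\end{theorem}

\begin{proof}
If all $w_j$ are positive, then $\xi_w\in\mathcal C$. So Proposition \ref{alphatoxi} replaces Proposition \ref{pitoxi} in the preceding proof.

For the last assertion, take a rational simplicial cone with generators in $\mathcal C$ and with $[\alpha]$ in its interior. Every rational cone can be subdivided into cones generated by lattice bases \cite[Section 2.6]{Fu}. As $[\alpha]$ lies on no rational hyperplane, it is interior to one of them. The generators of that cone form the required basis.
\end{proof}

In such a basis every nonconstant monomial has positive $\alpha$-degree. Hence the inequalities hold, for a suitable prime, for every character $\chi:\Z^s\to\C^*$ that satisfies no relation
\[
1+\sum_{\lambda\cdot g>0}n_g\chi(g)=0
\]
with finitely many nonzero integers $n_g$. This condition involves no basis. Up to the sign convention, it is Farber's condition that $\chi$ is not an $\alpha$-algebraic integer \cite[Section 4]{F2}.

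If the $a_j$ are algebraically independent, then $I_a=0$ and every prime is allowed. For $\tilde E=\Z$ the coefficients of $P(X;a^\alpha)$ are then the Novikov numbers of $[\alpha]$. In particular, these numbers vanish for an $\alpha$-flow with no sets $A_i$.

Finally, the restriction on the basis in Theorem \ref{alphathm} cannot be dropped.

\begin{example}\label{counter}
Let $X=S^1\times\Sigma$, where $\Sigma$ is a closed orientable surface of genus two, and let the flow rotate $S^1$. Let $\eta$ be the generator of $H^1(S^1;\Z)$ that is positive on the orbits, and let $\sigma\in H^1(\Sigma;\Z)$ be indivisible. Put
\[
\alpha_1=\eta+\sigma,\qquad\alpha_2=-\eta,\qquad[\alpha]=\sqrt2\,\alpha_1+\alpha_2 .
\]
Each turn of the flow contributes $\sqrt2-1>0$ to the integral of $\alpha$. So this is an $\alpha$-flow with no sets $A_i$, and the left side of \eqref{main} is zero.

Take $a=(b,b)$ with $b$ transcendental. An integer polynomial that vanishes at $a$ vanishes on the diagonal, so it has constant term $0$. Thus $a$ is admissible. But $a^\alpha=b^\sigma$ is pulled back from $\Sigma$, and $H_1(\Sigma;b^\sigma)\neq0$ because $\Sigma$ has negative Euler characteristic. Hence $H_1(X;a^\alpha)\ne0$, and \eqref{main} fails.

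So Theorem 4.5.4 of \cite{FJ} does not hold for every basis with $\lambda_j>0$. By Theorem \ref{FJmain}, neither does Theorem 3.5.3 of \cite{FJ}, from which it is deduced there.
\end{example}

\end{document}
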